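\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\oO}{\overline\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\,d\mathrm{vol}}

\title{Smooth $p$-harmonic time functions on spatially compact spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for the $p$-d'Alembert operator, $p<1$, in the region between two compact spacelike Cauchy hypersurfaces of a spacetime of dimension $n+1$. The solution is unique, it is smooth up to the boundary and its gradient is timelike. This holds for every $p<1$ under the null energy condition, and for every metric if $p<1-\sqrt n$. The equation is a relativistic form of the elliptic equation of optimal transport with entropy, and the approach follows the gradient estimates developed for that problem by Lions and Porretta. To keep the gradient away from the light cone, we run Bernstein's method on a convex function of the gradient which is constant along null geodesics. Under the strong energy condition, displacement convexity then gives a Lorentzian counterpart of the Cheeger--Colding Hessian estimate for harmonic replacements.
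\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the existence and regularity of solutions to an elliptic equation of Lorentzian geometry. Let $(M,g)$ be a smooth spacetime of dimension $n+1\ge2$, with signature $(+,-,\dots,-)$. A $C^1$ function $u$ is \emph{temporal} if $\nabla u$ is timelike and future directed. For such functions one sets $|du|=g(\nabla u,\nabla u)^{1/2}$ and defines the \emph{$p$-d'Alembertian}
\[
\Box_pu:=\dive\big(|du|^{p-2}\nabla u\big),
\]
which is the Euler--Lagrange operator of
\begin{equation}\label{energy}
\cE_p(u):=\int\frac{|du|^p}{p}\dv\qquad\text{(with integrand $\log|du|$ if $p=0$)}.
\end{equation}
For $p=2$ this is the wave operator. For $p<1$ the integrand is strictly concave in $du$, and the operator is \emph{elliptic}.

The operator $\Box_p$ arose from the description of energy conditions by optimal transport \cite{Mc,MS}, and it has become the candidate for the role which the Laplacian plays in Riemannian comparison geometry. Comparison theorems for $\Box_p$ were proved in \cite{Beran,Br1}, and its ellipticity was used in \cite{BGMOS} to give a new proof of the Lorentzian splitting theorems. We refer to \cite{Br2} for a survey. In these results $\Box_p$ acts on functions given in advance, namely distance and Busemann functions, which outside rigid situations are only sub- or supersolutions. In Riemannian geometry the next step is to replace such functions by harmonic ones, as in the work of Cheeger and Colding \cite{CC}. This requires solving a boundary value problem, with a solution smooth enough for Bochner's formula.

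Here we study the natural problem of this kind. Let $M$ be globally hyperbolic, let $S_0,S_1$ be compact smooth spacelike Cauchy hypersurfaces with $S_1\subset I^+(S_0)$, and let $\Omega:=I^+(S_0)\cap I^-(S_1)$. We look for a temporal function $u$ such that
\begin{equation}\label{dir}
\begin{cases}
\Box_pu=0&\text{in }\Omega,\\
u=0\ \text{ on }S_0,\qquad u=1\ \text{ on }S_1 .
\end{cases}
\end{equation}
The difficulty is that ellipticity is not uniform. The coefficients depend on the direction of $du$, and they blow up as this direction approaches the light cone. The functional does not prevent this, nor does it prevent jumps, since it grows sublinearly. To our knowledge, no existence or regularity theorem for classical solutions of \eqref{dir} was available, apart from cases which reduce to an ordinary differential equation.

\medskip
Our approach comes from mean-field games. On Minkowski space, with $g=c^2dt^2-|dx|^2$, write $u=c^2t+U$ and $1-p=c^2/\epsilon$. As $c\to\infty$, the equation $\Box_pu=0$ formally becomes
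\begin{equation}\label{newton}
m_t-\dive(m\,DU)=0,\qquad m=\lim_{c\to\infty}\Big(\frac{|du|}c\Big)^{p-1}=\exp\Big(\frac1\epsilon\Big(\frac{|DU|^2}2-U_t\Big)\Big).
\end{equation}
This is the optimality system of optimal transport with an entropic cost along the curve. Following ideas of P.-L. Lions \cite{L}, also developed in \cite{Mu}, Porretta \cite{P} treated \eqref{newton} as one elliptic equation in space and time. He obtained smooth solutions by applying the maximum principle to a convex function of the gradient plus a small multiple of $U^2$, and then used their smoothness to justify displacement convexity computations. We carry out this program for \eqref{dir}, where $|du|^{p-1}$ is the density and $\nabla u/|du|$ is the velocity.

\medskip
We now state our results. A function is called \emph{causal} if it is nondecreasing along future directed causal curves. Causal functions are differentiable almost everywhere \cite{Mi}, so $\cE_p$ makes sense for them, possibly with the value $-\infty$.

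\begin{theorem}\label{main}
Let $\Omega$ be as above and let $p<1$. Assume that at least one of the following conditions holds:

\smallskip
(i) $\Ric(k,k)\ge0$ for every null vector $k$ at the points of $\oO$;

(ii) $p<1-\sqrt n$.

\smallskip
\noindent Then \eqref{dir} has a unique temporal solution $u\in C^\infty(\oO)$. Moreover, $u$ is the only maximizer of $\cE_p$ on $\Omega$ among all causal functions $v:\Omega\to[0,1]$.
\end{theorem}

No smallness or symmetry is assumed, and nothing is required of the mean curvature of $S_0$ and $S_1$. Condition (i) is the null energy condition. It is equivalent to a lower bound for $\Ric$ on the unit timelike vectors over $\oO$ (see \cite{Mc2} and \eqref{nec} below), which is the standing hypothesis in the comparison theory of $\Box_p$. In case (ii) the metric is arbitrary; in four dimensions this case includes $p=-1$.

In particular, the region between two compact spacelike Cauchy hypersurfaces of any globally hyperbolic spacetime has a smooth spacelike foliation determined by an elliptic equation. The corresponding statement for constant mean curvature is false, since there are vacuum spacetimes with compact Cauchy hypersurfaces none of which has constant mean curvature \cite{CIP}.

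The second result shows that, under the strong energy condition, $u$ has the properties of a harmonic replacement, with constants which do not depend on the geometry. Let $\nu=\nabla u/|du|$, and let $H=\dive\nu$ be the mean curvature of the level sets $\Sigma_s=\{u=s\}$. Let $|\nabla^2u|_\nu$ be the Euclidean norm of the Hessian in an orthonormal frame containing $\nu$, and let $T$ be the maximal length of causal curves in $\oO$.

\begin{theorem}\label{split}
Let $p<1$, assume that $\Ric\ge0$ on timelike vectors, and let $u$ be the solution of \eqref{dir}.

(a) The function $s\mapsto\int_{\Sigma_s}|du|^{q+p-1}dA$ is constant for $q=0$, convex for $q<0$, and concave for $0<q\le1+\frac{1-p}n$.

(b) If $H\le\vep$ on $S_0$ and $H\ge-\vep$ on $S_1$ for some $\vep\ge0$, then
\begin{equation}\label{cc}
|du|\ge\frac1T\,e^{-\frac{\vep T}{1-p}},\qquad
\int_\Omega\Big(\frac{|\nabla^2u|_\nu^2}{|du|^2}+\Ric(\nu,\nu)\Big)|du|^{p-1}\dv\le C(n,p)\,\vep\int_{S_0}|du|^{p-1}dA .
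\end{equation}
\end{theorem}

The first bound in \eqref{cc} is sharp as $\vep T\to0$, because $\min|du|\le1/T$. For $\vep=0$ the second one says that $\nabla u$ is parallel, so that $\oO$ is a metric product. Thus \eqref{cc} is a quantitative form of a rigidity property familiar from the theory of maximal hypersurfaces.

\medskip
Let us indicate what is borrowed and what is new. The general scheme, including the auxiliary function $u^2$, is taken from \cite{L,Mu,P}. Displacement convexity for mean-field game systems goes back to \cite{GoSe}. The identity \eqref{bochner} below is a form of the Bochner formula used in \cite{MS,BGMOS}, and part (a) of Theorem \ref{split} is analogous to the monotonicity formulas of nonlinear potential theory \cite{AFM}. Bounds on the tilt of a single spacelike hypersurface of prescribed mean curvature are classical \cite{BS,Ge,Ba}. In our problem the mean curvature of the level sets is one of the unknowns, so those bounds do not apply.

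The new point is the choice of the convex function of the gradient. The analogue of the kinetic energy is $du(X)$, with $X$ a fixed timelike vector field. Differentiating $X$ twice produces errors of the order of the square of the tilt, and the term $u^2$ cannot absorb them. We use instead a function $\Phi(x,du)$, where $\Phi$ is convex in the fibers of the cotangent bundle and \emph{constant along null geodesics}. Symbols with the latter property are standard in the propagation of singularities \cite{DH}. With this choice the large terms cancel, and we obtain a differential inequality whose constants are independent of the tilt (Proposition \ref{key}).

\medskip
The paper is arranged as follows. Section \ref{not} fixes the notation. Section \ref{elli} contains the construction of $\Phi$ and the gradient estimates. Section \ref{disp} is devoted to displacement convexity. In Section \ref{exi} we prove the two theorems and comment on what remains open. The continuity method is carried out in the Appendix.

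\section{Notations and assumptions}\label{not}

Throughout the paper $\kappa:=1-p>0$. By \cite{BeS}, a smooth spacelike Cauchy hypersurface is the zero level of a smooth temporal function on $M$ whose levels are Cauchy hypersurfaces. Let $t_0,t_1$ be such functions for $S_0,S_1$. Then $\oO$ is a compact manifold with boundary, and $\tau:=t_0/(t_0-t_1)$ is temporal near $\oO$, with $\tau=0$ on $S_0$ and $\tau=1$ on $S_1$. We put $X:=\nabla\tau/|d\tau|$ and measure all tensors with the Riemannian norm
\[
\|V\|^2:=2g(X,V)^2-g(V,V).
\]
We denote by $\cC$ the set of $(x,\xi)$ such that $x\in\oO$ and $\xi\ne0$ is a future directed causal covector at $x$, and we write $|\xi|^2=g(\xi,\xi)$. The quotient of $\cC$ by dilations of $\xi$ is compact.

Given a temporal function $u$, we set
\[
N:=|du|,\qquad w:=\log N,\qquad\nu:=\frac{\nabla u}N,\qquad\theta:=g(X,\nu)\ge1,\qquad F:=du(X)=N\theta .
\]
We call $\theta$ the \emph{tilt}. Notice that $F\le\|du\|\le2F$. At a given point write $\nu=\theta X+\sqrt{\theta^2-1}\,E$, where $E$ is a unit spacelike vector orthogonal to $X$. We use the orthonormal frame
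\[
e_0=\nu,\qquad e_1=\sqrt{\theta^2-1}\,X+\theta E,\qquad e_2,\dots,e_n\ \text{orthogonal to $X$ and $E$},
\]
and its dual frame $(e^a)$, so that $du=Ne^0$. Indices $a,b,c,d$ run from $0$ to $n$, indices $i,j,k$ from $1$ to $n$, and $\alpha,\alpha'$ from $2$ to $n$. Repeated indices are summed. Since $\theta-\sqrt{\theta^2-1}\le1/\theta$, we have
\begin{equation}\label{frame}
\|e_0\|,\ \|e_1\|\le2\theta,\qquad\|e_\alpha\|=1,\qquad\|e_0-e_1\|=\|e^0+e^1\|\le\frac2\theta ,
\end{equation}
and the dual vectors have the same norms. The parallelogram spanned by $e^0,e^1$ has area one, so that, in the norm $\|\cdot\|$,
\begin{equation}\label{frame2}
\dist(\eta_ie^i,\R e^0)^2\ge\frac{\eta_1^2}{4\theta^2}+\sum_\alpha\eta_\alpha^2 .
\end{equation}
Writing $\nu=\theta(X+E)-(\theta-\sqrt{\theta^2-1})E$, where $X+E$ is null, we also see that
\begin{equation}\label{nec}
\Ric(\nu,\nu)\ge-C\ \text{ under condition (i)},\qquad\quad\Ric(\nu,\nu)\ge-C\theta^2\ \text{ in general}.
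\end{equation}

Subscripts on functions denote components of covariant derivatives in this frame. Then
\[
u_{0a}=Nw_a,\qquad u_{ij}=-Nh_{ij},
\]
where $h$ is the second fundamental form of the level set and $H=h_{ii}$. We write $w'=(w_1,\dots,w_n)$, and similarly for other functions, and we set
\[
B^2:=|h|^2+|w'|^2 .
\]
A direct computation gives
\begin{equation}\label{nondiv}
\Box_pu=-N^{p-2}\cA^{ab}u_{ab},\qquad\cA=\cA(du):=(1+\kappa)\,\nu\otimes\nu-g^{-1}=\kappa\,e_0\otimes e_0+e_i\otimes e_i .
\end{equation}
We put $|\eta|_\cA^2:=\kappa\eta_0^2+\sum_i\eta_i^2$. In view of the continuity method we allow a source term $\gamma\in C^\infty(\oO)$, and consider the problem
\begin{equation}\label{pb}
\begin{cases}
Q[u]:=\cA(du)^{ab}u_{ab}-\gamma|du|=0&\text{in }\Omega,\\
u=\tau&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Problem \eqref{dir} is the case $\gamma=0$. The equation in \eqref{pb} can also be written as
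\begin{equation}\label{eqH}
\kappa w_0=H+\gamma .
\end{equation}
A temporal solution takes values in $[0,1]$, since each point lies on a causal curve from $S_0$ to $S_1$.

Unless otherwise stated, the constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $p$, $(\oO,g)$, $\tau$ and a bound for $\|\gamma\|_{C^1}$. They never depend on $u$, and in particular they do not depend on $\theta$.

\section{Quasilinear elliptic equations}\label{elli}

In this section $u\in C^\infty(\oO)$ is a temporal solution of \eqref{pb}. The linearization of $Q$ at $u$ is
\[
\cL v:=\cA^{ab}v_{ab}-2(1+\kappa)w_iv_i-\gamma v_0 .
\]
It satisfies $\cL\vfi(v)=\vfi'(v)\cL v+\vfi''(v)|dv|_\cA^2$, and
\begin{equation}\label{Ltau}
\cL u=0,\qquad\cL\tau=-2(1+\kappa)w_i\tau_i+O(\theta^2),\qquad c\,\theta\le\tau_0\le C\theta,\qquad|\tau'|<\tau_0 .
\end{equation}

We first compute the equation satisfied by a function of the gradient. If $\Phi(x,\xi)$ is a function on the cotangent bundle, superscripts denote its derivatives with respect to the components $\xi_a$. The symbol $\nabla$ denotes the covariant derivative in $x$ with $\xi$ kept parallel. We also set
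\[
Z(x,\xi):=g^{ab}\xi_a\nabla_b\Phi(x,\xi),
\]
which is the derivative of $\Phi$ along the geodesic flow.

\begin{lemma}\label{struc}
We have
\begin{equation}\label{bochner}
\cL(-w)=|dw|_\cA^2+|h|^2+\kappa|w'|^2+\Ric(\nu,\nu)-\gamma_0 .
\end{equation}
If $\Phi$ is smooth and homogeneous of degree one in $\xi$, then $v:=\Phi(x,du)$ satisfies
\begin{equation}\label{hom}
\begin{split}
\cL v={}&N^2\Phi^{jk}\big(\kappa w_jw_k+h_{ij}h_{ik}\big)-2N\,\nabla_i\Phi^j\,h_{ij}+2\kappa Z^jw_j+(2\kappa w_0-\gamma)\frac ZN\\
&+\cA^{ab}\nabla^2_{ab}\Phi+N\Phi^c\big(\gamma_c-\Ric(e_c,\nu)\big),
\end{split}
\end{equation}
where $\Phi$, $Z$ and their derivatives are evaluated at $(x,du)$.
\end{lemma}

\begin{proof}
For a vector $V$ we have $dN(V)=\nabla^2u(V,e_0)$ and $\nabla_V\nu=-N^{-1}\nabla^2u(V,e_i)e_i$. Differentiating \eqref{pb} along $V$ therefore gives
\[
\cA^{ab}(\nabla_V\nabla^2u)_{ab}=2(1+\kappa)w_i\nabla^2u(V,e_i)+\gamma\nabla^2u(V,e_0)+N\,d\gamma(V).
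\]
We commute derivatives by the Ricci identity. The part $\nu\otimes\nu$ of $\cA$ produces no curvature term, since $g(R(\nu,V)\nu,\nabla u)=0$. The part $-g^{-1}$ gives
\[
\cA^{ab}(\nabla_a\nabla^2u)(e_b,V)=\cA^{ab}(\nabla_V\nabla^2u)_{ab}-N\Ric(V,\nu).
\]
Let $\Phi$ be any smooth function and $v=\Phi(x,du)$. By the chain rule
\begin{equation}\label{first}
v_a=\nabla_a\Phi+\Phi^cu_{ca}.
\end{equation}
We differentiate once more and use the two previous identities with $V=\Phi^ce_c$, obtaining
\begin{equation}\label{general}
\begin{split}
\cL v={}&\cA^{ab}\big(\nabla^2_{ab}\Phi+2\nabla_a\Phi^c\,u_{cb}+\Phi^{cd}u_{ca}u_{db}\big)-2(1+\kappa)w_i\nabla_i\Phi-\gamma\nabla_0\Phi\\
&+N\Phi^c\big(\gamma_c-\Ric(e_c,\nu)\big).
\end{split}
\end{equation}
For $\Phi=-\log|\xi|$ we have $\nabla\Phi=0$, $\Phi^0=-1/N$, $\Phi^i=0$ and $\Phi^{cd}=\delta_{cd}/N^2$. This gives \eqref{bochner}.

Suppose now that $\Phi$ is homogeneous of degree one. At $\xi=Ne^0$, Euler's identity and the definition of $Z$ give
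\begin{equation}\label{euler}
N\Phi^0=\Phi,\quad\Phi^{0c}=0,\quad N\nabla_a\Phi^0=\nabla_a\Phi,\quad N\nabla_0\Phi=Z,\quad N\nabla_0\Phi^j=\nabla_j\Phi+Z^j .
\end{equation}
Hence
\[
2\cA^{ab}\nabla_a\Phi^c\,u_{cb}=2\kappa\frac ZN\,w_0+2\kappa(\nabla_j\Phi+Z^j)w_j+2\nabla_i\Phi\,w_i-2N\nabla_i\Phi^j\,h_{ij}.
\]
When this is inserted in \eqref{general}, the terms in $w_i\nabla_i\Phi$ cancel and we get \eqref{hom}.
\end{proof}

The boundary estimate needs no assumption on the curvature or on $p$.

\begin{lemma}\label{bdry}
On $\partial\Omega$ we have $\theta=1$ and $c\le N\le C$.
\end{lemma}

\begin{proof}
If $\vfi'>0$, then $Q[\vfi(\tau)]=\kappa\vfi''|d\tau|^2+\vfi'Q[\tau]$. So, for a large constant $\Lambda$, the functions
\[
\underline u=\frac{e^{\Lambda\tau}-1}{e^\Lambda-1},\qquad\overline u=\frac{1-e^{-\Lambda\tau}}{1-e^{-\Lambda}}
\]
satisfy $Q[\underline u]>0>Q[\overline u]$. At an interior maximum of $\underline u-u$ the gradients would agree, and we would have $Q[\underline u]\le Q[u]=0$. The same argument applies to $u-\overline u$. Thus $\underline u\le u\le\overline u$, with equality on $\partial\Omega$. It follows that $du=\lambda\,d\tau$ on $\partial\Omega$, with $c\le\lambda\le C$.
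\end{proof}

We now construct the function to which the maximum principle will be applied.

\begin{lemma}\label{symbol}
There is a positive function $\Phi$, smooth on $\cC$ up to the light cone and homogeneous of degree one in $\xi$, with the following properties:

(a) $Z=|\xi|^2Y$, where $Y$ is smooth on $\cC$ and homogeneous of degree zero;

(b) $\partial^2_\xi\Phi(\eta,\eta)\ge c\,\|\xi\|^{-1}\dist(\eta,\R\xi)^2$ for all covectors $\eta$.
\end{lemma}

\begin{proof}
Let $(x,\xi)\in\cC$. The inextendible geodesic whose velocity at $x$ is the vector dual to $\xi$ crosses $S_0$ exactly once, and it does so transversally. Let $\Phi_0(x,\xi)>0$ be the value of $d\tau$ on its velocity at the crossing point. The function $\Phi_0$ is homogeneous of degree one and invariant under the geodesic flow. By the implicit function theorem, it is smooth in a neighborhood of $\cC$.

To gain convexity, we put
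\[
\Phi_1:=\Phi_0-A\,\frac{|\xi|^2}{\xi(X)} .
\]
In an orthonormal frame containing $X$ write $\xi=(r,\xi')$, with $r=\xi(X)$. Then $-|\xi|^2/r=|\xi'|^2/r-r$, whose Hessian in the direction $\eta$ is
\[
\frac2r\Big\|\eta-\frac{\eta(X)}r\,\xi\Big\|^2\ge\frac2r\dist(\eta,\R\xi)^2 .
\]
The Hessian of $\Phi_0$ is $O(1/r)$ and has $\xi$ in its kernel. Hence $\Phi_1$ satisfies (b) if $A$ is large. It also satisfies (a), because $|\xi|^2$ is invariant under the geodesic flow.

It remains to gain positivity. The function $\Phi_2:=\delta\|\xi\|$ satisfies (b). On the light cone $\Phi_1=\Phi_0$, so we can fix $\delta>0$ such that $\Phi_1>2\Phi_2$ there. Let $\psi$ be a smooth convex function with $\psi(s)=1$ for $s\le0$ and $\psi(s)=s$ for $s\ge2$, and set
\[
\Phi:=\Phi_2\,\psi(s),\qquad s:=\Phi_1/\Phi_2 .
\]
Then $\Phi\ge\Phi_2>0$. Near the light cone $\Phi=\Phi_1$, which gives (a). Finally,
\[
\partial^2_\xi\Phi\ge\psi'(s)\,\partial_\xi^2\Phi_1+\big(\psi(s)-s\psi'(s)\big)\,\partial_\xi^2\Phi_2 .
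\]
Both coefficients are nonnegative and their sum is at least $1/2$, so (b) holds.
\end{proof}

From now on $\Phi$ is the function of Lemma \ref{symbol}, and
\[
v:=\Phi(x,du),\qquad f:=\log v .
\]
Notice that $cF\le v\le CF$. The next inequality is the core of the paper. It holds for every $p<1$ and every metric.

\begin{proposition}\label{key}
We have
\begin{equation}\label{keyineq}
\cL f\ge-|df|_\cA^2-C\big(1+|df|_\cA\big).
\end{equation}
Moreover, $|df|_\cA+|dw|_\cA\le C(1+B)$.
\end{proposition}

\begin{proof}
By homogeneity and compactness, in the norm $\|\cdot\|$ we have
\[
\nabla\Phi,\ \nabla^2\Phi=O(F),\qquad\partial_\xi\Phi,\ \nabla\partial_\xi\Phi,\ Y,\ \nabla Y=O(1),\qquad\partial_\xi Y=O(1/F).
\]
We combine these bounds with \eqref{frame} and \eqref{euler}, recalling that $F=N\theta$.

\smallskip
\emph{Step 1 (the error terms).} First,
\begin{equation}\label{d01}
\nabla_0\Phi=Z/N=NY=O(N),\qquad\nabla_1\Phi=\nabla_0\Phi+O(F/\theta)=O(N).
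\end{equation}
Since $\nabla^2_{00}\Phi=\nabla_0Z/N=N\nabla_0Y=O(F)$, we get
\[
\cA^{ab}\nabla^2_{ab}\Phi=(1+\kappa)\nabla^2_{00}\Phi-g^{ab}\nabla_{ab}^2\Phi=O(F).
\]
The last term of \eqref{hom} is $O(F)$ too, because the vector $\Phi^ce_c=\partial_\xi\Phi$ is bounded and $\|\nu\|\le2\theta$.

Next, $Z^j=N^2Y^j$. By homogeneity $Y^0=0$, so $Y^1=\partial_\xi Y(e^0+e^1)$. Thus $Y^j=O(1/F)$ for every $j$, and $Z^j=O(N/\theta)$.

We claim that the symmetric part of the matrix $(\nabla_i\Phi^j)$ is bounded. Clearly $\nabla_\alpha\Phi^{\alpha'}=O(1)$. The mixed entries may be of order $\theta$, but they cancel, since
\begin{align*}
\nabla_1\Phi^\alpha&=\nabla_0\Phi^\alpha+O(1/\theta)=N^{-1}\nabla_\alpha\Phi+O(1/\theta),\\
\nabla_\alpha\Phi^1&=-\nabla_\alpha\Phi^0+O(1/\theta)=-N^{-1}\nabla_\alpha\Phi+O(1/\theta).
\end{align*}
Finally, by \eqref{d01},
\[
\nabla_1\Phi^1=-\nabla_1\Phi^0+(\nabla_1\partial_\xi\Phi)(e^0+e^1)=-N^{-1}\nabla_1\Phi+O(1)=O(1).
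\]
This proves the claim.

By \eqref{eqH} we have $|w_0|\le C(1+|h|)$. Therefore all the terms on the right of \eqref{hom}, except the first one, add up to $O(F+N|h|+N|w'|/\theta)$. For the first one we use Lemma \ref{symbol}(b) and \eqref{frame2}. Setting
\[
R^2:=\sum_\alpha w_\alpha^2+\sum_{(i,j)\ne(1,1)}h_{ij}^2
\]
and dividing by $v$, we find
\begin{equation}\label{almost}
\cL f+|df|_\cA^2=\frac{\cL v}v\ge c\Big(\frac{R^2}{\theta^2}+\frac{w_1^2}{\theta^4}\Big)-C\Big(1+\frac R\theta+\frac{|w_1|}{\theta^2}+\frac{|h_{11}|}\theta\Big).
\end{equation}

\emph{Step 2 (the entry $h_{11}$).} We have $N\Phi^0/v=1$ and $N\Phi^j/v=O(1)$. Put $\lambda:=-N\Phi^1/v$. From \eqref{first} and \eqref{d01} we obtain
\[
f_0=w_0-\lambda w_1+O(1+R),\qquad f_1=w_1+\lambda h_{11}+O(1+R).
\]
By \eqref{eqH}, $w_0=h_{11}/\kappa+O(1+R)$. Hence
\[
f_0+\lambda f_1=\Big(\frac1\kappa+\lambda^2\Big)h_{11}+O(1+R),
\]
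so that $|h_{11}|\le C(1+R+|df|_\cA)$. We insert this in \eqref{almost}. The terms $R/\theta$ and $|w_1|/\theta^2$ are absorbed by Young's inequality, and \eqref{keyineq} follows.

The last assertion follows from \eqref{first}, because $\nabla_a\Phi/v$ and $N\Phi^c/v$ are bounded and $u_{ab}/N=O(1+B)$.
\end{proof}

We can now confine the gradient to a compact subset of the open timelike cone.

\begin{theorem}\label{bound}
Assume condition (i) or condition (ii) of Theorem \ref{main}. Then every smooth temporal solution of \eqref{pb} satisfies
\[
\theta\le C,\qquad c\le N\le C\qquad\text{in }\oO .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{bdry}, the functions $f$ and $w$ are bounded on $\partial\Omega$.

\smallskip
\emph{Step 1 (the auxiliary function $u^2$).} Let $x_1$ be a maximum point of $f+u^2/4$ in $\oO$. If $x_1\in\Omega$, then $df=-\frac u2\,du$ at $x_1$, so $|df|_\cA^2\le\kappa N^2/4$. Since $\cL(u^2/4)=\kappa N^2/2$, inequality \eqref{keyineq} gives
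\[
0\ge\frac\kappa4N^2-C(1+N)\qquad\text{at }x_1 .
\]
If $x_1\in\partial\Omega$ we use Lemma \ref{bdry}. In both cases
\begin{equation}\label{step1}
N(x_1)\le C,\qquad\max_{\oO}F\le CF(x_1).
\end{equation}

\emph{Step 2 (the tilt, under condition (i)).} Let $\beta:=f-w$, so that $c\,\theta\le e^\beta\le C\theta$. We add \eqref{bochner} and \eqref{keyineq}, use \eqref{nec}, and observe that
\[
|df|_\cA^2-|dw|_\cA^2\le|d\beta|_\cA^2+C(1+B)|d\beta|_\cA .
\]
By Young's inequality, there is $c_0>0$ such that
\begin{equation}\label{beta}
\cL\beta\ge c_0B^2-C|d\beta|_\cA^2-C\theta .
\end{equation}
Let $\vfi(\tau)=\Lambda^{-1}e^{\Lambda(\tau-1)}$, so that $e^{-\Lambda}\le\vfi'\le1$ and $\vfi''=\Lambda\vfi'$. At an interior maximum point of $\beta+\vfi(\tau)$ we have $|d\beta|_\cA\le C\vfi'\theta$. By \eqref{Ltau} and \eqref{beta}, at that point
\[
0\ge c_0B^2-C\vfi'\theta B+\big(c\vfi''-C\vfi'-C\vfi'^2\big)\theta^2-C\theta\ge(c\Lambda-C)\,\vfi'\theta^2-C\theta ,
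\]
with constants independent of $\Lambda$. Fixing $\Lambda$ large, we get $\theta\le C$ at that point. Hence $\beta$ is bounded above, and $\theta\le C$ in $\oO$. By \eqref{step1} we also have $N\le F\le C$.

\smallskip
\emph{Step 3 (the lower bound for $N$, under condition (i)).} Now $\beta$ is bounded above and below. For $\Lambda,A,K\ge1$, consider
\[
\Psi:=-w+\frac A\Lambda\,e^{\Lambda\beta}+K\tau .
\]
At an interior maximum point we have $K\,d\tau=dw-Ae^{\Lambda\beta}d\beta$. We use this relation in the first order term of \eqref{Ltau}, which gives
\[
K\cL\tau\ge-CK-CB^2-CAe^{\Lambda\beta}B\,|d\beta|_\cA .
\]
Since $\cL(-w)\ge-C$, inequality \eqref{beta} yields
\[
0\ge\cL\Psi\ge Ae^{\Lambda\beta}\Big(\frac{c_0}2B^2+(\Lambda-C)|d\beta|_\cA^2-C\Big)-CB^2-CK ,
\]
with $C$ independent of $\Lambda,A,K$. We fix first $\Lambda\ge C$, and then $A$ so that $\frac{c_0}2Ae^{\Lambda\beta}\ge C+1$ in $\oO$. Then $B^2\le C'K$, where $C'$ does not depend on $K$. On the other hand, the relation for $K\,d\tau$ and the last assertion of Proposition \ref{key} give $K\le C'(1+B)$. The two inequalities are incompatible for $K$ large. For such a $K$ the maximum of $\Psi$ lies on $\partial\Omega$, and $N\ge c$ follows. This ends the proof in case (i).

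\smallskip
\emph{Step 4 (condition (ii)).} Here $\kappa^2>n$. For $0<\delta\le1/2$ and $K\ge1$, consider
\[
\Psi:=\delta f-w+K\tau .
\]
At an interior maximum point we have $K\,d\tau=dw-\delta\,df$. By \eqref{bochner}, \eqref{nec}, \eqref{Ltau} and Proposition \ref{key},
\begin{align*}
\cL(-w)&\ge\kappa w_0^2+|h|^2+(1+\kappa)|w'|^2-C\theta^2,\\
\delta\cL f&\ge-C\delta(1+B^2),\\
K\cL\tau&\ge-2(1+\kappa)|w'|^2-C\delta(1+B^2)-CK\theta^2 ,
\end{align*}
with $C$ independent of $\delta$ and $K$. Since $|\tau'|<\tau_0$, we also have $|w'|\le|w_0|+C\delta(1+B)$, whence
\[
|w'|^2\le w_0^2+C\delta(1+B^2).
\]
Moreover $w_0^2\le\frac n{\kappa^2}|h|^2+C(1+|h|)$ by \eqref{eqH}. Adding up, we obtain
\[
0\ge\cL\Psi\ge|h|^2-w_0^2-C\delta B^2-CK\theta^2\ge\Big(1-\frac n{\kappa^2}\Big)|h|^2-C|h|-C\delta B^2-CK\theta^2 .
\]
For small $\delta$, the bounds on $|w'|$ and $w_0$ also give $B^2\le C(1+|h|^2)$. Thus we can fix $\delta$ so that $B^2\le CK\theta^2$. But
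\[
cK\theta\le K\tau_0=w_0-\delta f_0\le C(1+B),
\]
and this is a contradiction for $K$ large. For such a $K$ the maximum of $\Psi$ lies on $\partial\Omega$, which means that
\begin{equation}\label{step4}
F^\delta\le CN\qquad\text{in }\oO .
\end{equation}
At the point $x_1$, estimates \eqref{step1} and \eqref{step4} give $F(x_1)\le C$. Hence $N\le F\le C$ everywhere. Finally $N^\delta\le F^\delta\le CN$ gives $N\ge c$, and $\theta=F/N\le C$.
\end{proof}

\section{Displacement convexity and density estimates}\label{disp}

In this section $\gamma=0$, and $u\in C^\infty(\oO)$ is a temporal solution of \eqref{dir}. The vector field
\[
J:=N^{p-2}\nabla u=N^{p-1}\nu
\]
is divergence free. Therefore the measures $\mu_s:=N^{p-1}dA$ on $\Sigma_s$ are carried into one another by the flow of $\nu/N$, and they all have the same mass. The curve $s\mapsto\mu_s$ plays the part of the optimal curve in \cite{P}, with density $N^{p-1}$. Since $u$ is smooth, we may differentiate along it.

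\begin{proposition}\label{displace}
For $q\in\R$, the function $I_q(s):=\int_{\Sigma_s}N^q\,d\mu_s$ satisfies
\begin{equation}\label{Iq}
\kappa I_q''=-q\int_{\Sigma_s}N^{q-2}\Big((1-q)|dw|_\cA^2+|h|^2+\kappa|w'|^2+\Ric(\nu,\nu)\Big)d\mu_s .
\end{equation}
In particular,
\begin{equation}\label{ident}
\int_\Omega\Big(|h|^2+\kappa|w'|^2+\Ric(\nu,\nu)\Big)N^{p-1}\dv=\int_{S_0}H\,d\mu_0-\int_{S_1}H\,d\mu_1 .
\end{equation}
\end{proposition}

\begin{proof}
Linearizing \eqref{nondiv} at the solution $u$, we get
\[
N^{p-2}\cL z=\dive\big(N^{p-2}\cA\,dz\big)
\]
for every smooth function $z$. The flux of $N^{p-2}\cA\,dz$ through $\Sigma_s$ is
\[
\kappa\int_{\Sigma_s}\frac{z_0}N\,d\mu_s=\kappa\frac d{ds}\int_{\Sigma_s}z\,d\mu_s .
\]
Since $d\mathrm{vol}=N^{-1}dA\,ds$, the divergence theorem gives
\[
\kappa\frac{d^2}{ds^2}\int_{\Sigma_s}z\,d\mu_s=\int_{\Sigma_s}N^{-2}\cL z\,d\mu_s .
\]
We take $z=e^{qw}$ and use \eqref{bochner} to obtain \eqref{Iq}. For $q=1$ we have $\kappa I_1'=\int_{\Sigma_s}H\,d\mu_s$ by \eqref{eqH}, and \eqref{ident} follows by integrating \eqref{Iq} over $(0,1)$.
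\end{proof}

Under the strong energy condition the density has an explicit upper bound.

\begin{proposition}\label{supm}
Assume that $\Ric\ge0$ on timelike vectors, that $H\le\vep$ on $S_0$ and that $H\ge-\vep$ on $S_1$, where $\vep\ge0$. Then $N\ge T^{-1}e^{-\vep T/\kappa}$ in $\oO$.
\end{proposition}

\begin{proof}
By \eqref{bochner} we have $\cL(-w)\ge0$, so the minimum of $N$ is attained on $\partial\Omega$. Reversing the time orientation and replacing $u$ by $1-u$ exchanges $S_0$ and $S_1$, so it is enough to estimate $N$ on $S_0$.

Let $\ell(x)\le T$ be the maximal length of causal curves from $S_0$ to $x$; it is a continuous function on $\oO$. For $\vep'>\vep$ set
\[
\vfi(r):=\frac{e^{\vep'r/\kappa}-1}{e^{\vep'T/\kappa}-1}.
\]
We claim that $\vfi(\ell)\le u$. Otherwise $\vfi(\ell)-u$ has a positive maximum at some $x\in\Omega$, and we use Calabi's support function argument. Take a maximizing geodesic from $S_0$ to $x$, which is normal to $S_0$. Near its initial point, bend $S_0$ into a tangent hypersurface $S'\subset J^+(S_0)$, whose second fundamental form there is strictly larger and has trace less than $\vep'$. The geodesic has no focal point of $S_0$ before $x$, hence it has no focal point of $S'$ up to and including $x$. So the length $r$ of the nearby geodesics normal to $S'$ is a smooth function near $x$. It satisfies $r\le\ell$, $r(x)=\ell(x)$ and $|dr|=1$, and Raychaudhuri's equation gives $\dive\nabla r<\vep'$ at $x$. Therefore, at $x$,
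\[
Q[\vfi(r)]=\kappa\vfi''-\vfi'\dive\nabla r>0 .
\]
This is impossible, since $\vfi(r)-u$ has a local maximum at $x$. The claim is proved.

Applying the claim along the geodesics normal to $S_0$, we find $N\ge\vfi'(0)\ge T^{-1}e^{-\vep'T/\kappa}$ on $S_0$. It remains to let $\vep'\downarrow\vep$.
\end{proof}

\section{Existence results}\label{exi}

\subsection{Smooth solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{bound} and the continuity method give a temporal solution $u\in C^\infty(\oO)$ of \eqref{dir}; see the Appendix. We show that $u$ is the only maximizer of $\cE_p$. Since this applies to every smooth temporal solution, it also proves uniqueness.

Let $G(\xi)$ be the integrand in \eqref{energy}, extended by its limit to the closed causal cone. In the open cone its Hessian is $-|\xi|^{p-2}\cA(\xi)$, which is negative definite. Hence, for every $\eta$ in the closed cone,
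\begin{equation}\label{concave}
G(\eta)\le G(du)+(\eta-du)(J),
\end{equation}
with equality only if $\eta=du$.

Since $du(J)=N^p\ge c$, each flow line of $J$ runs from $S_0$ to $S_1$ in finite time. Since $\dive J=0$, the volume measure is $d\mu_0(y)\,d\sigma$ in the coordinates given by the starting point $y\in S_0$ and the flow parameter $\sigma$.

Let $z:\Omega\to[0,1]$ be causal. It is nondecreasing along the flow lines, and $dz$ belongs to the closed causal cone almost everywhere. Therefore
\[
\int_\Omega dz(J)\dv\le\mu_0(S_0)=\int_\Omega du(J)\dv .
\]
Together with \eqref{concave}, this gives $\cE_p(z)\le\cE_p(u)$. If equality holds, then $dz=du$ almost everywhere. Then $z-u$ is nondecreasing along almost every flow line, with a nonnegative limit at $S_0$ and a nonpositive limit at $S_1$. So $z=u$ on a dense set. As $z$ is causal and $u$ is continuous, $z=u$ in $\Omega$.
\end{proof}

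\begin{proof}[Proof of Theorem \ref{split}]
Condition (i) holds by continuity, so $u$ exists. By \eqref{eqH} we have $|h|^2\ge\kappa^2w_0^2/n$. Hence
\[
(1-q)|dw|_\cA^2+|h|^2+\kappa|w'|^2\ge\Big(1-q+\frac\kappa n\Big)\kappa w_0^2+(1-q+\kappa)|w'|^2\ge0
\]
whenever $q\le1+\kappa/n$, and (a) follows from \eqref{Iq}. The first bound in \eqref{cc} is Proposition \ref{supm}. The second one follows from \eqref{ident}, because
\[
\frac{|\nabla^2u|_\nu^2}{N^2}=w_0^2+2|w'|^2+|h|^2\le C(n,p)\big(|h|^2+\kappa|w'|^2\big)
\]
and $\mu_0,\mu_1$ have the same mass.
\end{proof}

\subsection{Further comments}

\paragraph{The estimate of the tilt is global.} On Minkowski space the solutions $u=t+\lambda x_1$, $|\lambda|<1$, are locally bounded with all their derivatives, uniformly in $\lambda$, while their tilt is unbounded. So no local estimate of the tilt is possible, and the information has to come from $\partial\Omega$. The function $\Phi$ carries it along the null geodesics.

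\paragraph{The remaining range.} When $n=1$ condition (i) always holds, so Theorem \ref{main} covers every metric and every $p<1$. When $n\ge2$, we do not know whether \eqref{dir} is smoothly solvable if $1-\sqrt n\le p<1$ and the null energy condition fails. Proposition \ref{key} and estimate \eqref{step1} are valid in that case too, and an estimate of the form \eqref{step4} would complete the proof.

\section{Appendix: existence of solutions to the elliptic problem}

We assume (i) or (ii), and we solve \eqref{pb} with $\gamma=0$. Set
\[
\gamma^*:=\frac{\cA(d\tau)^{ab}\tau_{ab}}{|d\tau|}\in C^\infty(\oO),
\]
and fix $\sigma\in(0,1)$. Let $\mathcal T$ be the set of $t\in[0,1]$ such that \eqref{pb}, with $\gamma=t\gamma^*$, has a temporal solution in $C^{2,\sigma}(\oO)$. By Schauder's theory every such solution belongs to $C^\infty(\oO)$. We have $1\in\mathcal T$, with solution $\tau$.

\emph{The set $\mathcal T$ is open.} Temporal functions form an open subset of $C^{2,\sigma}(\oO)$. At a solution, the linearized operator $\cL$ is uniformly elliptic, with smooth coefficients and no term of order zero. By the maximum principle and Schauder's theory \cite[Chapter 6]{GT}, it is an isomorphism from $\{z\in C^{2,\sigma}(\oO):z=0\text{ on }\partial\Omega\}$ onto $C^{0,\sigma}(\oO)$. The implicit function theorem applies.

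\emph{The set $\mathcal T$ is closed.} By Theorem \ref{bound}, the gradients of all the solutions lie in one compact subset $\mathcal K$ of the bundle of future directed timelike covectors, which does not depend on $t$. Changing the coefficients outside a neighborhood of $\mathcal K$, we may regard \eqref{pb} as a uniformly elliptic quasilinear equation with smooth coefficients.

For such equations, in a smooth bounded domain and with smooth Dirichlet data, a bound for $u$ in $C^1(\oO)$ implies a bound in $C^{1,\sigma'}(\oO)$ for some $\sigma'>0$. This is the estimate of Ladyzhenskaya and Ural'tseva \cite[Theorems 13.6 and 13.7]{GT}; its proof is local, so it holds on a compact manifold with boundary. Schauder's estimates then bound the solutions in every $C^k(\oO)$, uniformly in $t$. If $t_j\in\mathcal T$ and $t_j\to t$, a subsequence of the corresponding solutions converges smoothly. The limit solves the problem for $t$, and it is temporal because its gradient lies in $\mathcal K$.

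Hence $\mathcal T=[0,1]$, and $t=0$ gives the solution of \eqref{dir}. \hfill$\square$

\end{document}
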